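\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sqleft}[1]{\mathrel{_{#1}{\sqsubseteq}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short construction of ladders from squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E05, Secondary 06A07}
\keywords{lattice, ladder, breadth, square principle, walks on ordinals}

\begin{abstract}
Two questions of Ditor from 1984 ask whether his bounds on the size of join-semilattices of finite breadth, and of ladders, are attained. Notaro answered both under the axiom of constructibility, by showing that if $\square_{\kappa^{+m}}$ holds for all $m<n$, then there is an $(n+1,\kappa)$-ladder of cardinality $\kappa^{+n}$. We give a short proof of this theorem. The ladder is the set $\kappa\times\kappa^+\times\dots\times\kappa^{+n}$, with an explicit order read off from $\rho$-functions whose values are finite sets. We also reprove the two companion theorems on semiladders.
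\end{abstract}

\maketitle

\section{Introduction}

A lattice is a \emph{$k$-ladder} if each of its elements has finitely many elements below it and at most $k$ lower covers. Such lattices were first studied by Ditor \cite{Dit84} and Dobbertin \cite{Dob86}. Ditor proved that an $(n+1)$-ladder has at most $\aleph_n$ elements. More generally, a join-semilattice of breadth at most $n+1$ with principal ideals of size $<\kappa$ has at most $\kappa^{+n}$ elements. He asked two questions about these bounds:
\begin{enumerate}[(A)]
\item\label{qA} \emph{Is the bound $\kappa^{+n}$ for join-semilattices attained, for all $n\in\omega$ and all infinite cardinals $\kappa$?}
\item\label{qB} \emph{Is the bound $\aleph_n$ for $(n+1)$-ladders attained, for all $n\in\omega$?}
\end{enumerate}

Ditor settled the case $n=1$, with $\kappa$ regular. Wehrung \cite{Weh10} answered \ref{qA} positively for regular uncountable $\kappa$, and obtained a $3$-ladder of size $\aleph_2$ from a morass, as well as from a fragment of Martin's axiom. Notaro \cite{Not25} then treated all cases at once by means of \emph{$(k,\kappa)$-ladders} (Definition~\ref{def:ladder}), which are the $k$-ladders when $\kappa=\aleph_0$. His main theorem is the following.

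\begin{theorem}[{Notaro, \cite[Theorem 3]{Not25}}]\label{thm:main}
Assume $\square_{\kappa^{+m}}$ for all $m<n$, where $\kappa$ is an infinite cardinal and $n\in\omega$. Then some well-founded $(n+1,\kappa)$-ladder with a least element has cardinality $\kappa^{+n}$.
\end{theorem}

Jensen \cite{Jen72} proved that $\mathbf{V=L}$ implies $\square_\lambda$ for every infinite cardinal $\lambda$. Together with the remarks in Section~\ref{sec:ladders}, this gives:

\begin{corollary}[Notaro]\label{cor:L}
Under $\mathbf{V=L}$, the answer to both \ref{qA} and \ref{qB} is yes.
\end{corollary}

More recently, Notaro showed that adding $\aleph_\omega$ Cohen reals also forces a positive answer to \ref{qB} \cite{Not26a}, and that the nonexistence of a $3$-ladder of size $\aleph_2$ is equiconsistent with a Mahlo cardinal \cite{Not26b}.

The purpose of this note is to give a short proof of Theorem~\ref{thm:main}. The only earlier proof that we know is the one in \cite{Not25}. It passes from a ladder $B$ of size $\lambda$ to one of size $\lambda^+$ by constructing a map $\varrho\colon[\lambda^+]^2\to B$. The values of $\varrho$ come from auxiliary sequences in $B$, chosen recursively along the square sequence, and two triangle inequalities are verified by cases. The first step of the induction needs extra arguments, and $\kappa=\aleph_0$ is handled by a different construction.

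We remove the lattice from the recursion. A two-line formula turns a $\square_\lambda$-sequence into a function $r$ whose values are \emph{finite subsets of $\lambda$}, and a single coherence property of $r$ replaces both triangle inequalities. The ladder is then written down in one step, in the same way for all $\kappa$ and $n$. Its principal ideals are products of closed sets of ordinals, and its joins and meets are given by explicit formulas.

The formula for $r$ is a variant of Todor\v{c}evi\'{c}'s recursion for the $\rho$-function of a square sequence (\cite[\S2]{Tod87}, \cite[Chapter 7]{Tod07}), with unions in place of maxima. Finite-set-valued characteristics, such as the full lower trace, also appear in \cite{Tod07}. The idea of climbing one cardinal at a time with a $\rho$-like map, and of obtaining meets from closed sublevel sets, is Notaro's. Our successor step is modelled on his, and our lattices are \emph{special} in his sense (Remark~\ref{rmk:special}).

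For completeness, we also give short proofs of the other two results of \cite{Not25}, which obtain semiladders from weaker assumptions. Neither is needed for Theorem~\ref{thm:main}.

\begin{theorem}[{Notaro, \cite[Theorem 1]{Not25}}]\label{thm:regular}
If $\kappa$ is regular and uncountable and $n\in\omega$, then some well-founded $(n+1,\kappa)$-semiladder with a least element has cardinality $\kappa^{+n}$.
\end{theorem}

\begin{theorem}[{Notaro, \cite[Theorem 2]{Not25}}]\label{thm:singular}
The same conclusion holds for singular $\kappa$, provided that $\square_{\kappa^{+m}}(\sqleft{\cf(\kappa)})$ holds for all $m<n$.
\end{theorem}

Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:rho} and~\ref{sec:main} contain the whole proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:regular} and~\ref{thm:singular} are proved in Sections~\ref{sec:regular} and~\ref{sec:singular}, and Section~\ref{sec:questions} records two questions.

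\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic concepts}
We write $\otp(X)$ for the order type of a set of ordinals, and ${\downarrow}p$ for the principal ideal $\{q\mid q\le p\}$ of a poset. Intervals are intervals of ordinals, and $\sup\emptyset=0$. Call a set of ordinals \emph{sup-closed} if it contains the supremum of each of its subsets. Such a set contains $0$ and has a maximum, and the intersection of two sup-closed sets is sup-closed.

For an infinite cardinal $\lambda$, the principle $\square_\lambda$ provides, for every limit ordinal $\beta<\lambda^+$, a closed unbounded set $C_\beta\subseteq\beta$ with $\otp(C_\beta)\le\lambda$, in such a way that $C_\alpha=C_\beta\cap\alpha$ whenever $\alpha<\beta$ is a limit point of $C_\beta$.

\subsection{Ladders and Ditor's theorem}\label{sec:ladders}

\begin{definition}[\cite{Not25}]\label{def:ladder}
Let $k\ge1$ and let $\kappa$ be an infinite cardinal. A \emph{$(k,\kappa)$-semiladder} is a nonempty join-semilattice in which every principal ideal has size $<\kappa$ and the following holds:
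\begin{itemize}
\item[$(*_k)$] among any $k+1$ elements strictly below an element $y$, there are two whose join is strictly below $y$.
\end{itemize}
A \emph{$(k,\kappa)$-ladder} is a $(k,\kappa)$-semiladder that is a lattice.
\end{definition}

Condition $(*_k)$ says that no join-subsemilattice consists of $k+1$ pairwise incomparable elements and a top; in \cite{Not25} this is called being \emph{$(k+1)_\top$-free}. It survives the addition of a new least element. Distinct lower covers of $y$ have join $y$, so every $(k,\aleph_0)$-ladder is a $k$-ladder.

A join-semilattice has \emph{breadth at most $k$} if the join of any $k+1$ elements is the join of $k$ of them. This follows from $(*_k)$, because the $k+1$ joins obtained by omitting one element have pairwise joins equal to the full join. By Ditor's bound \cite[Theorem 5.2]{Dit84}, stated in the introduction, an $(n+1,\kappa)$-semiladder of size $\kappa^{+n}$ therefore has breadth exactly $n+1$. We use this only to deduce Corollary~\ref{cor:L}.

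\section{A set-valued $\rho$-function}\label{sec:rho}

\begin{proposition}\label{prop:rho}
Assume $\square_\lambda$. There are finite sets $r(\alpha,\beta)\subseteq\lambda$, for $\alpha\le\beta<\lambda^+$, with $r(\beta,\beta)=\emptyset$, such that for every $S\subseteq\lambda$ the sets
\[
T_S(\beta)=\{\alpha\le\beta\mid r(\alpha,\beta)\subseteq S\}
\]
have the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{coherent} If $\alpha\in T_S(\beta)$, then $T_S(\alpha)=T_S(\beta)\cap[0,\alpha]$.
\item\label{small} $T_S(\beta)$ is finite if $S$ is finite, and has size at most $|S|$ otherwise.
\item\label{closed} If $S$ is sup-closed, then so is $T_S(\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a $\square_\lambda$-sequence and add $0$ to each of its sets; it remains a $\square_\lambda$-sequence. Put $C_0=\emptyset$ and $C_{\beta+1}=\{0,\beta\}$. The \emph{parameters} of a pair $\alpha<\beta<\lambda^+$ are
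\[
\nu=\otp(C_\beta\cap\alpha),\qquad a=\sup(C_\beta\cap\alpha),\qquad c=\min(C_\beta\setminus\alpha).
\]
Thus $\nu<\lambda$ and $a\le\alpha\le c<\beta$. If $a=\alpha$, then $\alpha$ is $0$ or a limit point of $C_\beta$, so $c=\alpha$ and $C_\alpha=C_\beta\cap\alpha$. If $a<\alpha$, then $a$ and $c$ are consecutive elements of $C_\beta$. By recursion on $\beta$, and for fixed $\beta$ on $\alpha$, define $r(\beta,\beta)=\emptyset$ and
\[
r(\alpha,\beta)=
\begin{cases}
\{\nu\}&\text{if }a=\alpha,\\
\{\nu\}\cup r(a,\beta)\cup r(a,c)\cup r(\alpha,c)&\text{if }a<\alpha.
\end{cases}
\]
These are finite subsets of $\lambda$. Fix $S$ and write $T$ for $T_S$. Each case of the definition yields one observation.
\begin{enumerate}[(I)]
\item\label{limit} \emph{If $a=\alpha$, then $r(\xi,\alpha)=r(\xi,\beta)$ for all $\xi<\alpha$.} This follows by induction on $\xi$, since $(\xi,\alpha)$ and $(\xi,\beta)$ have the same parameters.
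\item\label{gap} \emph{If $a<\alpha$ and $T(\beta)$ meets $(a,c]$, then $T(\beta)$ and $T(c)$ both contain $a$ and agree on $(a,c]$.} Indeed, let $R=\{\nu\}\cup r(a,\beta)\cup r(a,c)$. Then $r(\xi,\beta)=R\cup r(\xi,c)$ for every $\xi\in(a,c]$, and the assumption gives $R\subseteq S$.
\end{enumerate}

\ref{coherent}: We use induction on $\beta$, and for fixed $\beta$ on $\alpha$. We may assume $\alpha<\beta$. If $a=\alpha$, apply \ref{limit}. If $a<\alpha$, then \ref{gap} applies. By the induction hypothesis for $(a,\beta)$ and $(a,c)$, both $T(\beta)$ and $T(c)$ agree with $T(a)$ on $[0,a]$. Hence $T(c)=T(\beta)\cap[0,c]$. Now apply the induction hypothesis to $(\alpha,c)$.

\ref{small}: If $\alpha\in T(\beta)$ and $\alpha<\beta$, then $\nu\in S$ and $\alpha\in T(c)$, and $c$ is the $\nu$-th element of $C_\beta$. So $T(\beta)\setminus\{\beta\}$ is covered by at most $|S|$ sets $T(c)$ with $c<\beta$. The claim follows by induction on $\beta$.

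\ref{closed}: Again we use induction on $\beta$. Let $A\subseteq T(\beta)$ and $\alpha=\sup A$. We may assume $\alpha<\beta$. The ordinals $\otp(C_\beta\cap\xi)$, for $\xi\in A$, belong to $S$ and have supremum $\nu$, so $\nu\in S$. If $a=\alpha$, this says that $\alpha\in T(\beta)$. If $a<\alpha$, then $A\cap(a,c]$ is nonempty and has supremum $\alpha$. By \ref{gap} it is contained in $T(c)$, so $\alpha\in T(c)$ by the induction hypothesis, and $\alpha\in T(\beta)$ by \ref{gap} again.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $1\le m\le n$, let $r_m$ be given by Proposition~\ref{prop:rho} for $\lambda=\kappa^{+(m-1)}$, and let $r_0$ have constant value $\emptyset$. Let
\[
L=\kappa\times\kappa^+\times\dots\times\kappa^{+n},
\]
a set of cardinality $\kappa^{+n}$. For $x=(x_0,\dots,x_n)\in L$, put $D_{-1}(x)=\emptyset$ and
\[
D_m(x)=\{\alpha\le x_m\mid r_m(\alpha,x_m)\subseteq D_{m-1}(x)\}\qquad(0\le m\le n).
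\]
We order $L$ by declaring
\[
x\trianglelefteq y\quad\iff\quad x\in D_0(y)\times D_1(y)\times\dots\times D_n(y).
\]

The set $D_m(x)$ depends only on $x_0,\dots,x_m$ and has maximum $x_m$. Since $D_0(x)=[0,x_0]$, parts \ref{small} and \ref{closed} of the proposition show inductively that each $D_m(x)$, for $m\ge0$, is sup-closed and has size $<\kappa$. Part \ref{coherent} gives, for $\alpha\le\beta$,
\begin{equation}\label{eq:key}
\text{if }\beta\in D_m(x),\text{ then}\quad\alpha\in D_m(x)\iff r_m(\alpha,\beta)\subseteq D_{m-1}(x).
\end{equation}
(For $m=0$ both sides are true.) The theorem follows from the next four claims.

\begin{claim}
$\trianglelefteq$ is a well-founded partial order with least element $(0,\dots,0)$, and its principal ideals have size $<\kappa$.
\end{claim}
\begin{proof}
The relation is reflexive. It is contained in the coordinatewise order, so it is antisymmetric and well-founded. For transitivity, it suffices to show that $x\trianglelefteq y$ implies $D_m(x)\subseteq D_m(y)$, which we do by induction on $m$. If $\alpha\in D_m(x)$, then $r_m(\alpha,x_m)\subseteq D_{m-1}(x)\subseteq D_{m-1}(y)$. As $x_m\in D_m(y)$, \eqref{eq:key} gives $\alpha\in D_m(y)$. Finally, ${\downarrow}y$ is a finite product of sets of size $<\kappa$, each of which contains $0$.
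\end{proof}

\begin{claim}
Any $x,y\in L$ have a join.
\end{claim}
\begin{proof}
Define finite sets $F_m\subseteq\kappa^{+m}$ and $z_m=\max F_m$, from $m=n$ downwards, by
\[
F_n=\{x_n,y_n\},\qquad F_{m-1}=\{x_{m-1},y_{m-1}\}\cup\bigcup_{\alpha\in F_m}r_m(\alpha,z_m).
\]
Let $z=(z_0,\dots,z_n)$. We have $F_0\subseteq D_0(z)$, and $F_{m-1}\subseteq D_{m-1}(z)$ implies $F_m\subseteq D_m(z)$ by the definition of $D_m(z)$. So $x,y\trianglelefteq z$. Now suppose that $x,y\trianglelefteq w$. Then $F_n\subseteq D_n(w)$, and $F_m\subseteq D_m(w)$ implies $F_{m-1}\subseteq D_{m-1}(w)$ by \eqref{eq:key} with $\beta=z_m$. So $z\trianglelefteq w$.
\end{proof}

\begin{claim}
Any $x,y\in L$ have a meet.
\end{claim}
\begin{proof}
The common lower bounds of $x$ and $y$ form the product of the sup-closed sets $D_m(x)\cap D_m(y)$. Let $z_m$ be the maximum of the $m$-th factor. Then $z=(z_0,\dots,z_n)$ is a common lower bound that dominates every other one coordinatewise, so it is $\trianglelefteq$-maximal among them. As the common lower bounds are closed under joins, $z$ is the greatest.
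\end{proof}

\begin{claim}
$L$ satisfies $(*_{n+1})$.
\end{claim}
\begin{proof}
Take $n+2$ elements strictly below $y$. For two of them, say $u$ and $v$, the last coordinate at which they differ from $y$ is the same, say $m$. Obtain $z$ from $y$ by replacing $y_m$ with $\max(u_m,v_m)$. This is a smaller element of $D_m(y)$, so $z$ is strictly below $y$. We check that $u\trianglelefteq z$; by symmetry $v\trianglelefteq z$, and then $u\vee v$ is strictly below $y$.

For $i<m$ we have $u_i\in D_i(y)=D_i(z)$. For $i>m$ we have $u_i=z_i\in D_i(z)$. Lastly, $u_m\le z_m$ both lie in $D_m(y)$, so \eqref{eq:key} gives $r_m(u_m,z_m)\subseteq D_{m-1}(y)=D_{m-1}(z)$, that is, $u_m\in D_m(z)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rmk:special}
Let $L_m$ be the ladder formed from the coordinates $0,\dots,m$. For $m\ge1$, define $\varrho(\alpha,\beta)\in L_{m-1}$ as the join of the finitely many elements $(0,\dots,0,\nu)$ with $\nu\in r_m(\alpha,\beta)$. Then $\varrho(0,\beta)$ is the least element, and $(p,\alpha)\trianglelefteq(q,\beta)$ holds in $L_m$ exactly when $\alpha\le\beta$ and $p\vee\varrho(\alpha,\beta)\trianglelefteq q$. So $L$ is a special ladder in the sense of \cite[\S5]{Not25}, and we also recover the refinement of Theorem~\ref{thm:main} proved in \cite[\S7]{Not25}.
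\end{remark}

\section{Proof of Theorem~\ref{thm:regular}}\label{sec:regular}

As in \cite{Not25}, we shrink the principal ideals one cardinal at a time by closing off, but we need no recursion along the semiladder. Start with the chain $\kappa^{+n}$, apply the next proposition with $\lambda=\kappa^{+(n-1)},\dots,\kappa$ in turn, and add a least element.

\begin{proposition}
Let $\lambda$ be regular and uncountable, and let $P$ be a well-founded $(k,\lambda^+)$-semiladder with $|P|\ge\lambda$. Then there is a well-founded $(k+1,\lambda)$-semiladder of cardinality $|P|$.
\end{proposition}
\begin{proof}
Choose surjections $f_p\colon\lambda\to{\downarrow}p$ for $p\in P$. Let $Q$ be the set of pairs $(p,\delta)\in P\times\lambda$ such that $f_p[\delta]$ contains $p$, is closed under joins, and satisfies
\[
f_q[\delta]=f_p[\delta]\cap{\downarrow}q\quad\text{for all }q\in f_p[\delta].
\]
For fixed $p$, these conditions hold whenever $\delta$ is large enough and closed under three suitable functions $\lambda^2\to\lambda$. So they hold for unboundedly many $\delta<\lambda$, and $|Q|=|P|$. Observe also that if $(p,\delta)\in Q$ and $q\in f_p[\delta]$, then $(q,\delta)\in Q$.

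Let $(q,\varepsilon)\trianglelefteq(p,\delta)$ mean that $\varepsilon\le\delta$ and $q\in f_p[\delta]$. In this case $f_q[\varepsilon]\subseteq f_p[\delta]$, so $\trianglelefteq$ is transitive. It is reflexive and contained in the product order, so it is a well-founded partial order. Its principal ideals have size $<\lambda$.

Given $(q,\varepsilon),(q',\varepsilon')\in Q$, let $s=q\vee q'$, and let $\delta$ be least such that $(s,\delta)$ belongs to $Q$ and is an upper bound of both. If $(p,\delta')$ is any upper bound, then $s\in f_p[\delta']$, and $(s,\delta')\in Q$ is an upper bound too. Hence $\delta\le\delta'$ and $(s,\delta)\trianglelefteq(p,\delta')$. So $(s,\delta)$ is the join.

Finally, take $k+2$ elements strictly below $(p,\delta)$. If two have first coordinate $p$, they are comparable. Otherwise $k+1$ have first coordinate $<p$, and by $(*_k)$ in $P$ so does the join of two of them. This proves $(*_{k+1})$.
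\end{proof}

\section{Proof of Theorem~\ref{thm:singular}}\label{sec:singular}

The principle $\square_\lambda(\sqleft{\chi})$ (see \cite{BR19,Not25}) is $\square_\lambda$ restricted to ordinals of cofinality $\ge\chi$: the set $C_\beta$ is given only when $\cf(\beta)\ge\chi$, and $C_\alpha=C_\beta\cap\alpha$ is required only for limit points $\alpha$ of $C_\beta$ with $\cf(\alpha)\ge\chi$. A poset is \emph{$\chi$-directed} if all its subsets of size $<\chi$ have upper bounds.

Let $\kappa$ be singular and $\chi=\cf(\kappa)$. Following \cite{Not25}, we use upper bounds in the previous semiladder where coherence is unavailable. Otherwise the argument is that of Proposition~\ref{prop:rho}. The theorem follows by applying the next proposition $n$ times, starting from the chain $\kappa$.

\begin{proposition}
Assume $\square_\lambda(\sqleft{\chi})$, where $\lambda\ge\kappa$. Let $B$ be a well-founded, $\chi$-directed $(k,\kappa)$-semiladder of size $\lambda$ with least element $\mathbf0$. Then there is a well-founded, $\chi$-directed $(k+1,\kappa)$-semiladder of size $\lambda^+$ with a least element.
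\end{proposition}
\begin{proof}
Extend the given sequence by choosing a closed cofinal $C_\beta\subseteq\beta$ of order type $\cf(\beta)$ whenever $0<\cf(\beta)<\chi$; for successor $\beta$ this means $C_\beta=\{\beta-1\}$. List $B$ without repetitions as $\langle b_\nu\mid\nu<\lambda\rangle$, and fix an upper bound $u(X)$ for each $X\subseteq B$ of size $<\chi$. For $\nu<\lambda$, let $E_\nu$ be a cofinal subset of $\nu$ of size $<\chi$ if $\cf(\nu)<\chi$, and let $E_\nu=\emptyset$ otherwise.

Given $\alpha<\beta<\lambda^+$, write $c_\mu$ for the $\mu$-th element of $C_\beta$, and let $\nu=\otp(C_\beta\cap\alpha)$ and $c=c_\nu$. Define recursively $\rho(\beta,\beta)=\mathbf0$ and
\[
\rho(\alpha,\beta)=\rho(\alpha,c)\vee u\big(\{b_\nu\}\cup\{\rho(c_\mu,\beta)\vee\rho(c_\mu,c)\mid\mu\in E_\nu\}\big).
\]
For $p\in B$, let $T_p(\beta)=\{\alpha\le\beta\mid\rho(\alpha,\beta)\le p\}$. The set $T_p(\beta)\setminus\{\beta\}$ is covered by the sets $T_p(c_\nu)$ with $b_\nu\le p$, so $|T_p(\beta)|\le|{\downarrow}p|+\aleph_0<\kappa$ by induction on $\beta$.

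We show by induction on $\beta$, and then on $\alpha$, that
\begin{equation}\label{eq:coh}
\alpha\in T_p(\beta)\implies T_p(\alpha)=T_p(\beta)\cap[0,\alpha].
\end{equation}
Assume $\alpha<\beta$. If $\cf(\nu)\ge\chi$, then $C_\beta$ belongs to the given sequence, $\alpha=c$ and $C_\alpha=C_\beta\cap\alpha$. So $\rho(\xi,\alpha)=\rho(\xi,\beta)$ for all $\xi<\alpha$, by induction on $\xi$, and we are done. Suppose that $\cf(\nu)<\chi$. The $u$-term in $\rho(\alpha,\beta)$ is $\le p$, so $T_p(\beta)$ and $T_p(c)$ agree at every $\xi\le c$ with $\otp(C_\beta\cap\xi)=\nu$. Any other $\xi\le c$ satisfies $\xi\le c_\mu$ for some $\mu\in E_\nu$. Both sets contain $c_\mu$, so both agree with $T_p(c_\mu)$ at $\xi$ by the induction hypothesis. Thus $T_p(c)=T_p(\beta)\cap[0,c]$, and the induction hypothesis for $(\alpha,c)$ gives \eqref{eq:coh}.

On $B\times\lambda^+$, let $(p,\alpha)\trianglelefteq(q,\beta)$ mean that $p\le q$ and $\alpha\in T_q(\beta)$. This relation is transitive by \eqref{eq:coh}. It is reflexive and contained in the product order, so it is a well-founded partial order. Its principal ideals ${\downarrow}q\times T_q(\beta)$ have size $<\kappa$. For $\alpha\le\beta$, the element $(p\vee q\vee\rho(\alpha,\beta),\beta)$ is an upper bound of $(p,\alpha)$ and $(q,\beta)$. It is the least one, since $\alpha,\beta\in T_s(\gamma)$ implies $\rho(\alpha,\beta)\le s$ by \eqref{eq:coh}.

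Fewer than $\chi$ elements $(p_i,\alpha_i)$ are bounded by $(q,\beta)$, where $\beta=\sup_i\alpha_i$ and $q$ bounds all the $p_i\vee\rho(\alpha_i,\beta)$. Next, take $k+2$ elements strictly below some $(q,\beta)$. Either two have second coordinate $<\beta$, and then so does their join, or $k+1$ lie in $B\times\{\beta\}$, where joins are computed as in $B$ and $(*_k)$ applies. So $(*_{k+1})$ holds. It remains only to add a least element.
\end{proof}

\section{Open questions}\label{sec:questions}

The proof of Theorem~\ref{thm:main} uses square only through Proposition~\ref{prop:rho}. We do not know whether anything is lost in that step.

\begin{question}
Does the conclusion of Proposition~\ref{prop:rho} imply $\square_\lambda$?
\end{question}

To our knowledge, the following problem of Ditor, recalled in \cite{Not25}, is also still open.

\begin{question}
Can $\mathsf{ZFC}$ alone give a positive answer to \ref{qA} for $\kappa=\aleph_\omega$ and $n=1$?
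\end{question}

\begin{thebibliography}{Not26b}

\bibitem[BR19]{BR19}
A.~M. Brodsky and A.~Rinot, \emph{Distributive Aronszajn trees}, Fund. Math. \textbf{245} (2019), 217--291.

\bibitem[Dit84]{Dit84}
S.~Z. Ditor, \emph{Cardinality questions concerning semilattices of finite breadth}, Discrete Math. \textbf{48} (1984), 47--59.

\bibitem[Dob86]{Dob86}
H.~Dobbertin, \emph{Vaught measures and their applications in lattice theory}, J. Pure Appl. Algebra \textbf{43} (1986), 27--51.

\bibitem[Jen72]{Jen72}
R.~B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem[Not25]{Not25}
L.~Notaro, \emph{Ladders and squares}, arXiv:2505.00414 (2025).

\bibitem[Not26a]{Not26a}
L.~Notaro, \emph{On maximal ladders}, arXiv:2604.06031 (2026).

\bibitem[Not26b]{Not26b}
L.~Notaro, \emph{A solution to Ditor's problem}, arXiv:2606.28844 (2026).

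\bibitem[Tod87]{Tod87}
S.~Todor\v{c}evi\'{c}, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem[Tod07]{Tod07}
S.~Todor\v{c}evi\'{c}, \emph{Walks on ordinals and their characteristics}, Progress in Mathematics, vol.~263, Birkh\"{a}user, Basel, 2007.

\bibitem[Weh10]{Weh10}
F.~Wehrung, \emph{Large semilattices of breadth three}, Fund. Math. \textbf{208} (2010), 1--21.

\end{thebibliography}

\end{document}
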